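\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dd}{\partial}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
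\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title[Regularity of Koszul cycles]{The regularity of an ideal does not bound\\ the regularity of its Koszul cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D45, 14H50}
\keywords{Koszul cycles, Koszul homology, Castelnuovo--Mumford regularity}

\begin{document}

\begin{abstract}
Let $S$ be a polynomial ring over a field and $I$ a homogeneous ideal. We write $Z_t(I)$ for the module of $t$-cycles of the Koszul complex on a minimal generating set of $I$. Bruns, Conca and R\"omer asked whether $\reg Z_t(I)\le t(\reg I+1)$. For each $t\ge 2$, we prove that this holds for all $I$ if and only if $S$ has at most four variables. No other function of $t$ and $\reg I$ gives a bound: $Z_t(I)$ can have generators of arbitrarily large degree when $\reg I=2$ and $S/I$ is Cohen--Macaulay of dimension two. In higher dimension these degrees can be doubly exponential in the number of variables. For reduced projective curves in characteristic zero we prove that $\reg Z_t(I)\le (t+1)\reg I+t$, and that the coefficient $t+1$ is optimal.
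\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ denote a standard graded polynomial ring in $n$ variables over a field $k$, and let $I$ be a homogeneous ideal. Let $K$ be the Koszul complex on a minimal homogeneous generating set of $I$, and write $Z_t(I)$ for its module of cycles in homological degree $t$. The cycles form a subalgebra of $K$. Since $Z_1(I)$ is the first syzygy of $I$, its Castelnuovo--Mumford regularity is at most $\reg I+1$. Multiplication identifies $Z_t(I)$ with the reflexive hull of the $t$th exterior power of $Z_1(I)$, and this leads to the following condition on $I$:
\begin{itemize}
\item[$\cR_t$:] There is an inequality $\reg Z_t(I)\le t(\reg I+1)$.
\end{itemize}

Bounds of this kind go back to Green \cite{Gr}, who treated the Koszul homology of powers of the irrelevant ideal. Bruns, Conca and R\"omer \cite{BCR1,BCR2} used bounds on cycles to study syzygies of Veronese rings. In \cite{BCR2} they establish $\cR_t$ when $\dim S/I=0$, when $\dim S/I=1$ and $t!$ is invertible in $k$, and when $I$ is strongly stable. They ask in \cite[Question 3.6(2)]{BCR2} whether it holds for every homogeneous ideal. Conca and Murai \cite[Theorem 4.4]{CM} prove it for all Borel-fixed ideals. Under restrictions on the characteristic, they also prove the stronger inequality
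\[
\reg Z_{s+t}(I)\le \reg Z_s(I)+\reg Z_t(I)
\]
when $\dim S/I=0$, and Lamei and Nemati \cite{LN} extend this to dimension one. As observed in \cite{BCR2}, the analogue of $\cR_t$ for cycles with coefficients in an arbitrary module is false, because $\reg I^2$ can exceed $2\reg I$. That observation does not decide $\cR_t$.

In this paper we answer the question in the negative, and we determine where the failure begins and how large it can be. For every field $k$ and every $t\ge 2$ we obtain the following statements:
\begin{enumerate}
\item Condition $\cR_t$ holds for all homogeneous ideals of $S$ if and only if $n\le 4$. In five variables it fails for a monomial ideal with a linear resolution.
\item There are ideals with $\reg I=2$, for which $S/I$ is Cohen--Macaulay of dimension two, such that $Z_t(I)$ has a minimal generator of arbitrarily large degree.
\item If the dimension in (2) is allowed to grow, then the degree of such a generator can be at least $2^{2^{\varepsilon n}}$, where $\varepsilon>0$ is an absolute constant.
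\end{enumerate}
In particular, the subadditivity theorem of \cite{CM,LN} does not extend to dimension two.

Section \ref{background} fixes notation. In Section \ref{contractions} we show that, under a simple hypothesis on a generator of $I$, contraction turns $t$-cycles into syzygies whose entries lie in a prescribed ideal of variables. The linear parts of these syzygies satisfy equations that are not controlled by the regularity of $I$. In Section \ref{quadrics} we use this to realize the kernel of any matrix of linear forms as a quotient of $Z_t(I)$, for a Cohen--Macaulay ideal of regularity two. This is Theorem \ref{universal}, and (2) and (3) are its corollaries. The idea of storing a module in a nonreduced structure on a linear space was used by Ullery \cite{Ul} to produce ideals of large regularity; here the regularity of the ideal stays equal to two. For (3) we use the ideals of Mayr and Meyer \cite{MM}, as studied by Bayer and Stillman \cite{BS}.

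Section \ref{few} contains the positive part of (1), see Theorem \ref{four}. In Section \ref{curves} we turn to projective curves. The curves in (2) are not reduced, and this is necessary: Theorem \ref{reduced} shows that the ideal of a reduced curve satisfies
\[
\reg Z_t(I)\le (t+1)\reg I+t
\]
when $(t+1)!$ is invertible in $k$ or $n\le 5$. On the other hand, $\cR_2$ fails for \emph{every} smooth arithmetically Cohen--Macaulay curve in $\PP^4$ whose ideal has a linear resolution and is generated in degree at least six. Section \ref{examples} collects explicit examples, among them unions of lines which show that the coefficient $t+1$ cannot be lowered.

\section{Background}\label{background}

This section collects the facts about regularity and Koszul complexes that are used later. Throughout, $k$ is a field, $S$ is a standard graded polynomial ring over $k$ in $n$ variables, $\fm$ is its irrelevant ideal, and $I$ is a nonzero proper homogeneous ideal.

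\begin{chunk}\label{regularity}
\textit{Regularity.} The regularity of a finitely generated graded $S$-module $M$ is
\[
\reg M=\sup\{j-i\mid \Tor_i^S(M,k)_j\ne0\}=\sup\{i+j\mid \HH^i_\fm(M)_j\ne 0\}.
\]
It bounds the degrees of the minimal generators of $M$, and one has $\reg I=\reg S/I+1$. If $M$ is finite over a subring $A$ generated by some of the variables, then the second formula shows that $\reg M$ can be computed over $A$. If $J$ is an ideal with $\reg J\le d$, then the truncation $J_{\ge d}$ is generated in degree $d$ and has a linear resolution; see \cite{EG}.
\end{chunk}

\begin{chunk}\label{koszul}
\textit{Contractions.} Let $f_1,\dots,f_N$ be minimal homogeneous generators of $I$. The Koszul complex $K$ is the exterior algebra over $S$ on $e_1,\dots,e_N$, with $\dd e_j=f_j$ and $\deg e_j=\deg f_j$. Up to isomorphism it depends only on $I$. We write $Z_t=Z_t(I)$, $B_t$ and $H_t$ for its cycles, boundaries and homology. The word \emph{degree}, used alone, means internal degree. Note that $\reg Z_1\le\reg I+1$.

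The \emph{contraction} $\iota_j$ is the $S$-linear derivation of $K$ of homological degree $-1$ with $\iota_j(e_j)=1$ and $\iota_j(e_l)=0$ for $l\ne j$. Contractions anticommute with each other and with $\dd$, as one checks on the elements $e_l$. Thus they carry cycles to cycles and boundaries to boundaries.
\end{chunk}

\begin{chunk}\label{sheaves}
\textit{Sheaves.} Assume $n\ge2$ and set $\PP=\Proj S$. We write $\cI$, $\cK_t$, $\cZ_t$, $\cB_t$, $\cH_t$ for the sheaves associated to $I$, $K_t$, $Z_t$, $B_t$, $H_t$. Since $Z_t$ is the kernel of a map of free modules, it is reflexive and $\HH^0_\fm(Z_t)=0=\HH^1_\fm(Z_t)$. Hence
\begin{equation}\label{criterion}
\reg Z_t\le r\iff \HH^i(\PP,\cZ_t(m))=0\ \text{ for all $i\ge1$ and all $m\ge r-i$}.
\end{equation}
Let $\Sigma\subseteq\PP$ be the closed set where $\cZ_1$ is not free. It is contained in $\Proj S/I$, and it has codimension at least three because $\cZ_1$ is a second syzygy.
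\end{chunk}

\begin{chunk}\label{local}
\textit{Local structure.} Consider stalks at a point of $\PP$ where $\cI$ is generated by a regular sequence of length $c$; if $\cI$ is the unit ideal there, set $c=1$. A surjection from a free module onto $\cI$ is the sum of a minimal one and a zero map. Hence $\cK_1=F'\oplus F''$, where $F'$ has rank $c$ and $\dd F''=0$. Writing $\cK'$ for the Koszul complex $\bigwedge F'$ and $\cZ'$ for its cycles, we have
\[
\cK=\cK'\otimes\textstyle\bigwedge F''\qquad\text{and}\qquad \cZ=\cZ'\otimes\bigwedge F''.
\]
Since $\cK'$ has no homology in positive degrees, $\cH_t$ is spanned at this point by products of elements of $\cH_1$. If $c=1$, then $\cZ_t=\bigwedge^tF''=\bigwedge^t\cZ_1$.

The case $c=1$ covers all points of codimension at most one. A map of reflexive sheaves that is bijective at these points is bijective. Therefore the multiplication map $\bigwedge^t\cZ_1\to\cZ_t$ is an isomorphism on $\PP\smallsetminus\Sigma$.
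\end{chunk}

\section{A property of contracted cycles}\label{contractions}

The lower bounds in this section and the next come from Lemma \ref{isolated}. Its first application is a criterion for a Koszul boundary to be a minimal generator of the module of cycles.

\begin{chunk}\label{notation}
\textit{Notation.} Let $Y$ be a set of variables of $S$, and let $A$ be the polynomial ring in the remaining variables. Set $\fp=(Y)$ and regard $A=S/\fp$ as an $S$-module. For $f\in S=A[Y]$ and a monomial $\mu$ in $Y$, let $[\mu]f\in A$ denote the coefficient of $\mu$ in $f$. For each $y\in Y$, the map
\[
\fp\to A,\qquad f\mapsto [y]f
\]
is $S$-linear and vanishes on $\fp^2$.

We say that the generator $f_j$ is \emph{isolated} if there is a monomial $\mu$ in $Y$ such that $[\mu]f_j\ne0$, while $[\nu]f_l=0$ for every pair $(\nu,l)\ne(\mu,j)$ in which $\nu$ divides $\mu$.
\end{chunk}

\begin{lemma}\label{isolated}
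If $f_j$ is isolated, then $\iota_j(Z_t)\subseteq\fp K$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $\mu$ be as in \ref{notation}. If $\zeta=\sum_l\zeta_le_l$ is in $Z_1$, then
\[
0=[\mu]\Big(\sum_l\zeta_lf_l\Big)=\sum_l\sum_{\nu\mid\mu}\big([\mu/\nu]\zeta_l\big)\big([\nu]f_l\big)=\big([1]\zeta_j\big)\big([\mu]f_j\big).
\]
Since $A$ is a domain we get $[1]\zeta_j=0$, that is, $\iota_j(\zeta)\in\fp$.

Now let $\zeta\in Z_t$. Up to sign, each coefficient of $\iota_j(\zeta)$ has the form $\iota_j\iota_{l_1}\cdots\iota_{l_{t-1}}(\zeta)$. It lies in $\fp$ by the first case, because $\iota_{l_1}\cdots\iota_{l_{t-1}}(\zeta)$ is in $Z_1$.
\end{proof}

\begin{proposition}\label{boundary}
Let $y_1,y_2,y_3$ be distinct variables in $Y$, and let $a_1,a_2,a_3$ be nonzero elements of $A$, with $a_2$ and $a_3$ relatively prime. Assume that
\[
f_j-a_jy_j\in\fp^2\quad\text{for $j\le3$},\qquad f_j\in\fp^2\quad\text{for $j\ge4$}.
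\]
If $2\le t<N$, then $\dd(e_1\cdots e_{t+1})$ is not in $\fm Z_t$. In particular, $\reg Z_t\ge\sum_{j=1}^{t+1}\deg f_j$.
\end{proposition}

\begin{proof}
For $\zeta\in Z_t$ consider the $1$-cycle
\[
\zeta'=\iota_1\iota_4\cdots\iota_{t+1}(\zeta)=\sum_j\zeta'_je_j;
\]
when $t=2$ this means $\zeta'=\iota_1(\zeta)$. The generator $f_1$ is isolated, with $\mu=y_1$, so Lemma \ref{isolated} gives $\zeta'_j\in\fp$ for all $j$. The relation $\sum_j\zeta_j'f_j=0$ then yields
\[
\zeta_1'a_1y_1+\zeta_2'a_2y_2+\zeta_3'a_3y_3\in\fp^3.
\]
Taking the coefficient of $y_2y_3$, we obtain $a_2[y_3]\zeta_2'+a_3[y_2]\zeta'_3=0$. Hence $a_3$ divides $[y_3]\zeta'_2$, and there is an $S$-linear map
\[
\rho\colon Z_t\to A,\qquad \rho(\zeta)=\big([y_3]\zeta_2'\big)/a_3.
\]
For $\zeta=\dd(e_1\cdots e_{t+1})$ we have $\zeta'=\pm\dd(e_2e_3)=\pm(f_2e_3-f_3e_2)$, so $\rho(\zeta)=\mp1$. Since $\rho(\fm Z_t)$ contains no unit of $A$, this cycle is not in $\fm Z_t$.
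\end{proof}

\begin{corollary}\label{five}
Let $d>t\ge2$. In $S=k[x_1,x_2,y_1,y_2,y_3]$ consider the ideal
\[
I=(x_1^{d-1}y_1,\ x_1^{d-1}y_2,\ x_2^{d-1}y_3)+(y_1,y_2,y_3)^2\,\fm^{d-2}.
\]
Then $I$ has a linear resolution, $\reg I=d$, and $\reg Z_t(I)\ge(t+1)d>t(d+1)$.
\end{corollary}

\begin{proof}
Take $Y=\{y_1,y_2,y_3\}$, let $f_1,f_2,f_3$ be the first three generators, and set $J=(f_1,f_2,f_3)+\fp^2$. As a module over $A=k[x_1,x_2]$,
\[
S/J\cong A\oplus \big(A/(x_1^{d-1})\big)(-1)^2\oplus \big(A/(x_2^{d-1})\big)(-1).
\]
Thus $\reg J=d$, and $I=J_{\ge d}$ has a linear resolution by \ref{regularity}. The remaining minimal generators of $I$ are the monomials of degree $d$ in $\fp^2$, and there are more than $d$ of them. Proposition \ref{boundary} gives the lower bound.
\end{proof}

\section{Quadratic ideals with a linear resolution}\label{quadrics}

The generators found in Section \ref{contractions} are boundaries of basis elements, so their degrees are at most $(t+1)\reg I$. We now construct generators that survive in homology. These obey no bound in terms of $\reg I$.

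\begin{chunk}\label{construction}
\textit{The ideal of a matrix.} Let $A$ be a standard graded polynomial ring over $k$, let
\[
\varphi=(\varphi_{hi})\colon A(-1)^b\to A^a
\]
be a matrix of linear forms, and let $t\ge2$. Set $S=A[Y]$, where
\[
Y=\{w,\ y_1,\dots,y_t,\ u_1,\dots,u_a,\ z_1,\dots,z_b\}.
\]
Let $I_\varphi$ be the ideal generated by the quadrics
\[
q_i=wz_i+\sum_{h=1}^a\varphi_{hi}u_h\qquad(1\le i\le b)
\]
and by all quadratic monomials in $Y$ other than $wz_1,\dots,wz_b$. These quadrics are linearly independent, so they generate $I_\varphi$ minimally. As in \ref{notation}, we view $A$-modules as $S$-modules annihilated by $\fp=(Y)$.
\end{chunk}

\begin{theorem}\label{universal}
In the setting of {\rm\ref{construction}}, the following hold:
\begin{enumerate}[\quad\rm(1)]
\item The ring $S/I_\varphi$ is Cohen--Macaulay of dimension $\dim A$, and $\reg I_\varphi=2$.
\item There is a surjective homomorphism of graded $S$-modules
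\[
\rho\colon Z_t(I_\varphi)\to(\Ker\varphi)(-2t).
\]
\item The map $\rho$ vanishes on boundaries, and on products of two cycles of positive homological degree.
\end{enumerate}
\end{theorem}

By (2), a minimal generator of $\Ker\varphi$ of degree $m$ gives a minimal generator of $Z_t(I_\varphi)$ of degree $m+2t$. By (3), the Koszul homology algebra also needs an algebra generator of that degree in $H_t$. We apply this to two families of matrices; the theorem itself is proved at the end of the section.

\begin{corollary}\label{unbounded}
Let $t\ge2$ and $m\ge1$. In a polynomial ring $S$ in $2m+t+4$ variables there is an ideal $I$ such that $\reg I=2$, the ring $S/I$ is Cohen--Macaulay of dimension two, and $Z_t(I)$ has a minimal generator of degree $2t+m+1$.
\end{corollary}

\begin{proof}
Take $A=k[x_1,x_2]$, and let $\varphi$ be the $m\times(m+1)$ matrix of the equations $x_2s_h-x_1s_{h+1}=0$, for $1\le h\le m$. Its kernel is generated by $(x_1^m,x_1^{m-1}x_2,\dots,x_2^m)$, which has degree $m+1$ in $A(-1)^{m+1}$.
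\end{proof}

For the second family we need the following form of the examples of Mayr and Meyer.

\begin{chunk}\label{mayr}
\cite{MM,BS} There is a constant $C$ with the following property. For each $r\ge1$ there exist a polynomial ring over $k$ in at most $Cr$ variables and nonzero forms $g_1,\dots,g_p$ in it, such that:
\begin{enumerate}[\quad\rm(a)]
\item $p\le Cr$, and each $g_i$ is a monomial or a difference of two monomials, of degree between $1$ and $C$;
\item the module of syzygies of $g_1,\dots,g_p$ has a minimal generator of degree at least $2^{2^r}$.
\end{enumerate}
\end{chunk}

\begin{corollary}\label{double}
There is a constant $\varepsilon>0$ with the following property. For each $t\ge2$ and all sufficiently large $n$, there is an ideal $I$ in $n$ variables such that $\reg I=2$, the ring $S/I$ is Cohen--Macaulay, and $Z_t(I)$ has a minimal generator of degree at least $2^{2^{\varepsilon n}}$.
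\end{corollary}

\begin{proof}
Let $g_1,\dots,g_p$ be as in \ref{mayr}, set $d_i=\deg g_i$, and let $A$ be obtained from their polynomial ring by adjoining a variable $\tau$. Write $g_i=\sum_\mu c_{i\mu}\mu$, where $\mu$ ranges over the one or two monomials of $g_i$. Factor each such $\mu$ as a product $x_{\mu,1}\cdots x_{\mu,d_i}$ of variables.

Introduce unknowns $s_i$, and unknowns $s_{i,\mu,j}$ for $1\le j<d_i$, and put $s_{i,\mu,0}=s_i$. Let $\varphi$ be the matrix of the equations
\[
\tau s_{i,\mu,j}=x_{\mu,j}\,s_{i,\mu,j-1}\quad(1\le j<d_i),\qquad\qquad
\sum_{i,\mu}c_{i\mu}\,x_{\mu,d_i}\,s_{i,\mu,d_i-1}=0.
\]
The first group of equations implies that $\tau^{d_i-1}$ divides $s_i$. Its solutions are therefore
\[
s_{i,\mu,j}=\tau^{d_i-1-j}x_{\mu,1}\cdots x_{\mu,j}\,v_i\qquad(0\le j<d_i),
\]
with $v_1,\dots,v_p\in A$ arbitrary. The last equation becomes $\sum_ig_iv_i=0$. Thus $\Ker\varphi$ is isomorphic, as a graded module, to the module of syzygies of $g_1,\dots,g_p$ over $A$. In particular, it has a minimal generator of degree at least $2^{2^r}$.

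The ring of $I_\varphi$ has at most $C'r+t+1$ variables, where $C'$ depends only on $C$. Set $\varepsilon=1/(2C')$ and $r=\lceil\varepsilon n\rceil$. For large $n$ we have $C'r+t+1\le n$, and we reach exactly $n$ variables by adjoining variables to $A$. Now apply Theorem \ref{universal}.
\end{proof}

\begin{remark}
For the degrees of generators, doubly exponential growth is the fastest possible. By Hermann's bound, see \cite[Section 3]{As}, the kernel of a matrix over $S$ with $a$ rows and entries of degree at most $e$ is generated by vectors with entries of degree at most $(2ae)^{2^n}$. For an ideal generated by quadrics, the differential $K_t\to K_{t-1}$ has $e=2$ and $a\le n^{2t}$.
\end{remark}

\begin{proof}[Proof of Theorem {\rm\ref{universal}}]
(1) Let $R$ be the free $A$-module with basis $\{1\}\cup Y$. Define a commutative $A$-bilinear product on $R$, with identity $1$, by setting $w\cdot z_i=-\sum_h\varphi_{hi}u_h$ and declaring all other products of two elements of $Y$ to be zero. Since each $u_h$ annihilates $Y$, every product of three elements of $Y$ is zero. Hence $R$ is associative.

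There is a surjection $S/I_\varphi\to R$. It is bijective because $\{1\}\cup Y$ spans $S/I_\varphi$ over $A$. Thus $S/I_\varphi$ is a free $A$-module with basis in degrees $0$ and $1$, and (1) follows from \ref{regularity}.

(2) Let $E_j$ be the basis element of $K_1$ with $\dd E_j=wy_j$, and let $Q_i$ be the one with $\dd Q_i=q_i$. Each quadratic monomial in $Y$ occurs in exactly one generator of $I_\varphi$. The only other monomials in $Y$ that occur in the generators are among $u_1,\dots,u_a$. Hence the generators $wy_j$ and $q_i$ are isolated, with $\mu=wy_j$ and $\mu=wz_i$ respectively.

Given $\zeta\in Z_t$, let $\zeta'\in Z_1$ be obtained by contracting $\zeta$ with respect to $E_2,\dots,E_t$, in this order. Since $t\ge2$, Lemma \ref{isolated} gives $\zeta'\in\fp K_1$. Let $\zeta_i\in\fp$ be the coefficient of $Q_i$ in $\zeta'$. It equals the coefficient of $E_2\cdots E_tQ_i$ in $\zeta$. Define
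\[
\rho(\zeta)=\big([y_1]\zeta_1,\dots,[y_1]\zeta_b\big).
\]
By \ref{notation}, the map $\rho$ is $S$-linear. If $\zeta$ has degree $m$, then $[y_1]\zeta_i$ has degree $m-2t-1$, so $\rho(\zeta)$ has degree $m-2t$ in $A(-1)^b$.

We show that $\rho(\zeta)\in\Ker\varphi$. The monomial generators of $I_\varphi$ and the monomials $wz_i$ lie in $\fp^2$, and all coefficients of $\zeta'$ lie in $\fp$. The equality $\dd\zeta'=0$ therefore gives
\[
\sum_{i=1}^b\sum_{h=1}^a\zeta_i\varphi_{hi}u_h\in\fp^3.
\]
The coefficient of $y_1u_h$ in this sum is $\sum_i\varphi_{hi}[y_1]\zeta_i$. It vanishes for each $h$, as required.

To see that $\rho$ is surjective, let $s=(s_1,\dots,s_b)$ be in $\Ker\varphi$ and set $\sigma=\sum_is_iQ_i$. Then $\dd\sigma=w\sum_is_iz_i$. Since $w$ also divides each $\dd E_j$, the Leibniz rule gives
\begin{equation}\label{lift}
\dd(E_1\cdots E_t\,\sigma)=w\zeta\qquad\text{with}\qquad \zeta\in y_1E_2\cdots E_t\,\sigma+E_1K_{t-1}.
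\end{equation}
As $w$ is a nonzerodivisor on $K$, the element $\zeta$ is a cycle. We have $\zeta_i=y_1s_i$, and hence $\rho(\zeta)=s$.

(3) If $\zeta$ is a boundary, then $\zeta_i\in I_\varphi\subseteq\fp^2+(u_1,\dots,u_a)$, so $[y_1]\zeta_i=0$.

Suppose $\zeta=\eta\theta$, where $\eta$ and $\theta$ are cycles of positive homological degree. Then $\zeta_i$ is a signed sum of products of a coefficient of $\eta$ and a coefficient of $\theta$. Each of these coefficients belongs to a nonempty product of elements among $E_2,\dots,E_t,Q_i$, so it lies in $\fp$ by Lemma \ref{isolated}. Thus $\zeta_i\in\fp^2$ and $\rho(\zeta)=0$.
\end{proof}

\section{Polynomial rings in few variables}\label{few}

Here we prove that Corollary \ref{five} uses the smallest possible number of variables, in every characteristic. The main step is a vanishing statement for the sheaves $\cZ_t$, which is needed again in Section \ref{curves}. We begin with a variant of a lemma of Gruson, Lazarsfeld and Peskine \cite{GLP}.

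\begin{lemma}\label{chase}
Let $\cL_\ell\to\cdots\to\cL_0\to\cG\to0$ be a complex of coherent sheaves on $\PP$ that is exact outside a closed set $W$. Assume that each $\cL_q$ is a direct sum of sheaves $\cO(-a)$ with $a\le r+q$. If $i\ge1$, $i>\dim W$ and $i+\ell\ge n-1$, then $\HH^i(\PP,\cG(m))=0$ for all $m\ge r-i$.
\end{lemma}

\begin{proof}
Set $\cG_0=\cG$ and $\cG_{q+1}=\Ker(\cL_q\to\cG_q)$ for $0\le q\le\ell$. The cokernel of $\cL_q\to\cG_q$ is supported on $W$, so it has no cohomology in degrees $i$ and higher. Also $\HH^{i+q}(\cL_q(m))=0$, because $m-a\ge-(i+q)$. Hence $\HH^{i+q+1}(\cG_{q+1}(m))=0$ implies $\HH^{i+q}(\cG_q(m))=0$. The first of these groups vanishes for $q=\ell$, since $i+\ell+1>\dim\PP$. Descending induction on $q$ finishes the proof.
\end{proof}

Let $\cP_t$ denote the image of the multiplication map $\bigwedge^t\cZ_1\to\cZ_t$. The set $\Sigma$ was defined in \ref{sheaves}.

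\begin{proposition}\label{vanishing}
Set $d=\reg I$. Let $t\ge1$, and let $i$ be a positive integer with $i>\dim\Sigma$. Assume that $i\ge n-3$ or that $t!$ is invertible in $k$. Then
\[
\HH^i(\PP,\cZ_t(m))=0=\HH^i(\PP,\cP_t(m))\qquad\text{for all $m\ge t(d+1)-i$}.
\]
\end{proposition}

\begin{proof}
By \ref{local}, the maps from $\bigwedge^t\cZ_1$ to $\cP_t$ and to $\cZ_t$ have kernels and cokernels supported on $\Sigma$. As $i>\dim\Sigma$, it suffices to prove the vanishing for $\bigwedge^t\cZ_1$. Let $(G,\delta)$ be the minimal graded free resolution of $Z_1$. The module $G_q$ is generated in degrees at most $d+1+q$. Outside $\Sigma$, the augmented complex of sheaves associated to $G$ is locally split exact.

Assume first that $t!$ is invertible. The sheaves associated to $G^{\otimes t}$ resolve $\cZ_1^{\otimes t}$ outside $\Sigma$. Lemma \ref{chase}, with $r=t(d+1)$ and $\ell=n$, gives the vanishing for $\cZ_1^{\otimes t}$. It follows for the direct summand $\bigwedge^t\cZ_1$.

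Assume now that $i\ge n-3$. Let $D\subseteq G_1\otimes G_1$ be the submodule spanned by the tensors $g\otimes g$. If $\{g_j\}$ is a homogeneous basis of $G_1$, then $D$ is free on the elements $g_j\otimes g_j$ and $g_j\otimes g_l+g_l\otimes g_j$ with $j<l$. Consider the complex
\begin{equation}\label{partial}
\textstyle \big(G_2\otimes\bigwedge^{t-1}G_0\big)\oplus\big(D\otimes\bigwedge^{t-2}G_0\big)\longrightarrow G_1\otimes\bigwedge^{t-1}G_0\longrightarrow\bigwedge^tG_0\longrightarrow\bigwedge^tZ_1\longrightarrow0.
\end{equation}
The first map is $\delta\otimes1$ on the first summand, and it sends $(g\otimes g)\otimes v$ to $g\otimes(\delta g\wedge v)$. The second map sends $g\otimes v$ to $\delta g\wedge v$.

We check that the associated complex of sheaves is exact outside $\Sigma$; only the term $G_1\otimes\bigwedge^{t-1}G_0$ needs an argument. At a point outside $\Sigma$, the image $U$ of $G_1$ is a direct summand of $G_0$, and $U\cong G_1/\delta G_2$. Extend a basis $\{b_j\}$ of $U$ to a basis of $G_0$. A computation in this basis shows that the kernel of $U\otimes\bigwedge^{t-1}G_0\to\bigwedge^tG_0$ is spanned by the elements
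\[
b_j\otimes(b_j\wedge v)\qquad\text{and}\qquad b_j\otimes(b_l\wedge v)+b_l\otimes(b_j\wedge v).
\]
These come from $D\otimes\bigwedge^{t-2}G_0$, which proves exactness.

Read from right to left, the three free modules in \eqref{partial} are generated in degrees at most $r$, $r+1$ and $r+2$, where $r=t(d+1)$. Since $i+2\ge n-1$, Lemma \ref{chase} applies with $\ell=2$.
\end{proof}

\begin{theorem}\label{four}
Let $k$ be any field and let $t\ge2$. Condition $\cR_t$ holds for all nonzero proper homogeneous ideals of $S$ if and only if $n\le4$.
\end{theorem}

\begin{proof}
If $n=1$, then $I$ is principal and $Z_t=0$. If $2\le n\le4$, then $\Sigma$ is finite by \ref{sheaves}. Proposition \ref{vanishing} then applies to every $i\ge1$, and \eqref{criterion} gives $\cR_t$.

If $n\ge5$, extend the ideal of Corollary \ref{five} to $S$. Adjoining variables changes neither $\reg I$ nor $\reg Z_t$.
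\end{proof}

\begin{remark}
When $t!$ is invertible in $k$, the same proof gives $\cR_t$ for any $n$, provided that $\Sigma$ is finite. This includes the case $\dim S/I\le1$, which is known from \cite{BCR2}. By Corollary \ref{unbounded}, that restriction on the dimension is sharp.
\end{remark}

\section{Projective curves}\label{curves}

In this section $\dim S/I=2$, and $X=\Proj S/I$ is the corresponding curve. We first show that a linear bound holds when $X$ is generically a complete intersection. We then show that $\cR_2$ can fail even when $X$ is smooth.

\begin{theorem}\label{reduced}
Assume that $X$ is locally a complete intersection outside a finite set; this holds, for instance, if $X$ is reduced. Let $t\ge1$. If $n\le5$ or $(t+1)!$ is invertible in $k$, then
\[
\reg Z_t(I)\le(t+1)\reg I+t.
\]
\end{theorem}

\begin{proof}
Set $d=\reg I$ and $r=(t+1)(d+1)-1$. Since $\dim\Sigma\le1$, Proposition \ref{vanishing} applies to $\cZ_t$ and to $\cZ_{t+1}$ for all $i\ge2$. By \eqref{criterion}, it remains to prove that $\HH^1(\cZ_t(m))=0$ for $m\ge r-1$. We use the exact sequences
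\[
0\to\cZ_{t+1}\to\cK_{t+1}\to\cB_t\to0\qquad\text{and}\qquad0\to\cB_t\to\cZ_t\to\cH_t\to0.
\]
As $n\ge3$, we have $\HH^1(\cK_{t+1}(m))=0$. Thus $\HH^1(\cB_t(m))$ embeds in $\HH^2(\cZ_{t+1}(m))$, which is zero for $m\ge r-1$.

The sheaf $\cH_t$ is an $\cO_X$-module. Products of $t$ minimal generators of $Z_1$ define a map
\[
\textstyle\bigoplus_j\cO_X(-a_j)\to\cH_t\qquad\text{with}\quad a_j\le t(d+1).
\]
By \ref{local}, its cokernel has finite support. Since $\dim X=1$, it induces a surjection on $\HH^1$ after any twist. Finally, $\HH^1(\cO_X(j))=\HH^2_\fm(S/I)_j=0$ for $j\ge d-2$. Hence $\HH^1(\cH_t(m))=0$ for $m\ge t(d+1)+d-2=r-2$. The second exact sequence now gives the required vanishing.
\end{proof}

The curves in \ref{lines} attain this bound up to the additive term $t$.

\begin{theorem}\label{canonical}
Let $n=5$ and set $d=\reg I$. Assume that $X\subseteq\PP^4$ is locally a complete intersection of pure dimension one, with dualizing sheaf $\omega_X$. If $\HH^0(X,\omega_X^{\otimes2}(4-2d))\ne0$, then $\reg Z_2(I)\ge2d+3$.
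\end{theorem}

\begin{proof}
Set $\cC=\cZ_2/\cP_2$. We first identify this sheaf.

\medskip
\noindent\textit{Claim}: There is an isomorphism $\cC\cong\omega_X^{-1}(-5)$.

\medskip
\noindent\textit{Proof of Claim}: By \ref{local}, the sheaf $\cC$ is zero outside $X$. At a point of $X$ we use the notation of \ref{local} with $c=3$, so that
\[
\textstyle\cZ_2=\cZ_2'\oplus(\cZ_1'\otimes F'')\oplus\bigwedge^2F''\qquad\text{and}\qquad\cP_2=\cZ_1'\cZ_1'\oplus(\cZ_1'\otimes F'')\oplus\bigwedge^2F''.
\]
Here $\cZ_1'=\dd\cK_2'$, and $\cZ_2'=\dd\cK_3'$ is free of rank one. For $\alpha,\beta\in\cK'_2$ one has $\dd\alpha\,\dd\beta=\dd(\alpha\,\dd\beta)$, and the elements $\alpha\,\dd\beta$ span $\cI\cK_3'$. Thus $\cZ_1'\cZ_1'=\cI\cZ_2'$. It follows that $\cC$ is an invertible sheaf on $X$, and that $\dd$ induces a surjection $\cK_3\to\cC$.

This surjection vanishes on $\cZ_1\cK_2$, because $\dd(\cZ_1\cK_2)\subseteq\cZ_1\cB_1\subseteq\cP_2$. Since $\cK_1/\cZ_1\cong\cI$, it factors through $\bigwedge^3\cI$, and hence through $\bigwedge^3(\cI/\cI^2)$. A surjection of invertible sheaves on $X$ is bijective. The adjunction formula gives $\bigwedge^3(\cI/\cI^2)\cong\omega_X^{-1}(-5)$, and the Claim follows.

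\medskip
By Proposition \ref{vanishing} we have $\HH^2(\cP_2(2d+1))=0$. Therefore $\HH^1(\cZ_2(2d+1))$ maps onto
\[
\HH^1(\cC(2d+1))\cong\HH^1(X,\omega_X^{-1}(2d-4)).
\]
By Serre duality the last space is dual to $\HH^0(X,\omega_X^{\otimes2}(4-2d))$, which is nonzero. The conclusion follows from \eqref{criterion}.
\end{proof}

\begin{corollary}\label{acm}
Let $n=5$. Assume that $S/I$ is Cohen--Macaulay of dimension two and that $X$ is locally a complete intersection. If $I$ is generated in degree $d\ge6$ and has a linear resolution, then $\cR_2$ fails for $I$.
\end{corollary}

\begin{proof}
We may assume that $k$ is infinite. An artinian reduction of $S/I$ is the quotient of a polynomial ring in three variables by the $d$th power of its irrelevant ideal. The Hilbert polynomial of $X$ is thus $\sum_{j=0}^{d-1}\binom{j+2}2(m-j+1)$. This gives
\[
e=\deg X=\binom{d+2}3\qquad\text{and}\qquad\chi(\cO_X)=e-3\binom{d+2}4=\frac{e(7-3d)}4.
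\]
Since $\deg\omega_X=-2\chi(\cO_X)$, the Riemann--Roch theorem yields
\[
\chi\big(\omega_X^{\otimes2}(4-2d)\big)=-3\chi(\cO_X)-(2d-4)e=\frac{e(d-5)}4>0.
\]
Hence this sheaf has a nonzero section, and Theorem \ref{canonical} applies.
\end{proof}

\section{Examples}\label{examples}

We end with small instances of the constructions above, and with reduced and smooth examples. None of them requires a computer.

\begin{chunk}\label{small}
In $k[x_1,x_2,y_1,y_2,y_3]$ consider the monomial ideal
\[
J=(x_1^2y_1,\ x_1^2y_2,\ x_2^2y_3)+(y_1,y_2,y_3)^2.
\]
The proof of Corollary \ref{five} shows that $\reg J=3$. By Proposition \ref{boundary}, the cycle
\[
x_1^2y_1\,e_2e_3-x_1^2y_2\,e_1e_3+x_2^2y_3\,e_1e_2
\]
is a minimal generator of $Z_2(J)$. Its degree is $9$, while $\cR_2$ would give $\reg Z_2(J)\le8$.
\end{chunk}

\begin{chunk}\label{ten}
Take $t=m=2$ in Corollary \ref{unbounded}. Then $S$ has ten variables, and the three generators of $I$ that are not monomials are
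\[
q_1=wz_1+x_2u_1,\qquad q_2=wz_2-x_1u_1+x_2u_2,\qquad q_3=wz_3-x_1u_2.
\]
With $\sigma=x_1^2Q_1+x_1x_2Q_2+x_2^2Q_3$, the minimal generator of $Z_2(I)$ given by \eqref{lift} is
\[
y_1E_2\,\sigma-y_2E_1\,\sigma+(x_1^2z_1+x_1x_2z_2+x_2^2z_3)E_1E_2.
\]
It has degree $7$, and $2(\reg I+1)=6$.
\end{chunk}

The next example shows that the theorem of Conca and Murai on Borel-fixed ideals does not extend to their polarizations.

\begin{chunk}\label{squarefree}
Let $d>t\ge2$, and let $I$ be the polarization of the Borel-fixed ideal $(y_1,y_2,y_3)^d$. It is generated by the squarefree monomials
\[
\prod_{j=1}^3y_{j,1}\cdots y_{j,\alpha_j}\qquad\text{with}\quad\alpha_1+\alpha_2+\alpha_3=d.
\]
Polarization preserves graded Betti numbers and height, so $I$ has a linear resolution and $S/I$ is Cohen--Macaulay. Proposition \ref{boundary} applies with $Y=\{y_{1,1},y_{2,1},y_{3,1}\}$ and gives $\reg Z_t(I)\ge(t+1)d$. Thus $\cR_t$ fails for $I$, although it holds for $(y_1,y_2,y_3)^d$. In particular, the graded Betti numbers of an ideal do not decide whether it satisfies $\cR_t$.
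\end{chunk}

\begin{chunk}\label{lines}
We apply Hartshorne's lifting \cite{Ha} to the same Borel-fixed ideal. Assume $k$ is infinite, let $d>t\ge2$, and choose distinct scalars $c_0=0,c_1,\dots,c_{d-1}$. Set $A=k[x_1,x_2]$, $S=A[y_1,y_2,y_3]$ and $(l_1,l_2,l_3)=(x_1,x_1,x_2)$. Let $I$ be generated by the forms
\[
\prod_{j=1}^3\ \prod_{0\le r<\alpha_j}(y_j-c_rl_j)\qquad\text{with}\quad\alpha_1+\alpha_2+\alpha_3=d.
\]
Modulo $(x_1,x_2)$ these are the monomials of degree $d$, so $S/I$ is generated over $A$ by $\binom{d+2}3$ elements. The forms vanish on the $\binom{d+2}3$ distinct lines
\[
y_j=c_{\beta_j}l_j\quad(j=1,2,3)\qquad\text{with}\quad\beta_1+\beta_2+\beta_3<d.
\]
Hence $S/I$ has rank $\binom{d+2}3$ over $A$, and so it is free. It follows that $I$ is the radical ideal of the union of these lines, and that $\reg I=d$. Proposition \ref{boundary}, with $Y=\{y_1,y_2,y_3\}$, and Theorem \ref{reduced} give
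\[
(t+1)d\le\reg Z_t(I)\le(t+1)d+t.
\]
\end{chunk}

\begin{chunk}\label{determinantal}
Assume $k$ is algebraically closed. Let $I$ be the ideal of maximal minors of a general $d\times(d+2)$ matrix of linear forms in five variables, with $d\ge6$. The generic determinantal variety has codimension three, and its singular locus has codimension eight in the space of matrices; see \cite{BV}. By Bertini's theorem, $I$ defines a smooth curve in $\PP^4$. The Eagon--Northcott complex shows that $S/I$ is Cohen--Macaulay and that $I$ has a linear resolution. In particular, the curve is connected and $I$ is prime. By Corollary \ref{acm}, condition $\cR_2$ fails for $I$.
\end{chunk}

\begin{chunk}\label{prym}
There are also smooth examples of regularity three. Let $X$ be a general complex curve of genus six, and let $\eta$ be a line bundle of order two on $X$. The multiplication map
\[
\operatorname{Sym}^2\HH^0(X,\omega_X\otimes\eta)\to\HH^0(X,\omega_X^{\otimes2})
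\]
is an isomorphism of spaces of dimension $15$; see \cite[Section 7]{Be}. Since $\omega_X^{\otimes 2}$ is very ample, it follows that $\omega_X\otimes\eta$ embeds $X$ in $\PP^4$. The saturated ideal $I$ of the image contains no quadric. Moreover $\HH^1(\cI(2))=0$ and $\HH^1(\cO_X(1))=0$, so $\reg I=3$. Since $\omega_X^{\otimes2}(-2)\cong\cO_X$, Theorem \ref{canonical} gives $\reg Z_2(I)\ge9$. Thus $\cR_2$ fails for the general Prym-canonical curve of genus six.
\end{chunk}

\begin{thebibliography}{99}

\bibitem{As} M.~Aschenbrenner, \emph{Ideal membership in polynomial rings over the integers}, J. Amer. Math. Soc. \textbf{17} (2004), 407--441.

\bibitem{BS} D.~Bayer and M.~Stillman, \emph{On the complexity of computing syzygies}, J. Symbolic Comput. \textbf{6} (1988), 135--147.

\bibitem{Be} A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 309--391.

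\bibitem{BCR1} W.~Bruns, A.~Conca, and T.~R\"omer, \emph{Koszul homology and syzygies of Veronese subalgebras}, Math. Ann. \textbf{351} (2011), 761--779.

\bibitem{BCR2} W.~Bruns, A.~Conca, and T.~R\"omer, \emph{Koszul cycles}, Combinatorial aspects of commutative algebra and algebraic geometry, Abel Symp., vol.~6, Springer, Berlin, 2011, pp.~17--33; arXiv:1009.1230.

\bibitem{BV} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math., vol.~1327, Springer, Berlin, 1988.

\bibitem{CM} A.~Conca and S.~Murai, \emph{Regularity bounds for Koszul cycles}, Proc. Amer. Math. Soc. \textbf{143} (2015), 493--503; arXiv:1203.1783.

\bibitem{EG} D.~Eisenbud and S.~Goto, \emph{Linear free resolutions and minimal multiplicity}, J. Algebra \textbf{88} (1984), 89--133.

\bibitem{Gr} M.~L.~Green, \emph{Koszul cohomology and the geometry of projective varieties. II}, J. Differential Geom. \textbf{20} (1984), 279--289.

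\bibitem{GLP} L.~Gruson, R.~Lazarsfeld, and C.~Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem{Ha} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{29} (1966), 5--48.

\bibitem{LN} K.~Lamei and N.~Nemati, \emph{Castelnuovo--Mumford regularity of Koszul cycles and Koszul homologies}, Proc. Amer. Math. Soc. \textbf{146} (2018); arXiv:1705.05909.

\bibitem{MM} E.~W.~Mayr and A.~R.~Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. in Math. \textbf{46} (1982), 305--329.

\bibitem{Ul} B.~Ullery, \emph{Designer ideals with high regularity}, Math. Res. Lett. \textbf{21} (2014), 1215--1225.

\end{thebibliography}

\end{document}
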